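# A short proof of the Latorre–Ugarte–Villacampa non-closedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre, Ugarte and Villacampa showed that two Bott–Chern equalities, Frölicher degeneration and the existence of balanced metrics can all be lost at once in a holomorphic limit. We give a short, self-contained proof that uses no classification, Kuranishi theory or cohomology tables. The main observation is that, in this example, $d$ and $\bar\partial$ are two instances of one Koszul differential, whose cohomology has dimensions depending on a single integer.

## 1. The theorem

For a compact complex threefold, put

$$
\mathbf f_2=2h^{2,0}_{BC}+h^{1,1}_{BC}+2h^{3,1}_{BC}+h^{2,2}_{BC}-2b_2,
\qquad
\mathbf k_1=h^{1,1}_{BC}+2h^{0,2}_{\bar\partial}-b_2 .
$$

Here $h^{p,q}_{BC}$ is the dimension of the space of $d$-closed $(p,q)$-forms modulo $\partial\bar\partial$-exact ones. These invariants come from Angella–Tomassini [AT] and Schweitzer [Sch]. Their vanishing is called property $\mathcal F_2$ and property $\mathcal K$, respectively, in [LUV].

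A Hermitian metric $F$ is *balanced* if $dF^2=0$, and *strongly Gauduchon* if $\partial F^2$ is $\bar\partial$-exact. The Lie algebra $\mathfrak h_4$ is defined by

$$
de^1=\dots=de^4=0,\qquad de^5=e^{12},\qquad de^6=e^{14}+e^{23}.
$$

An invariant complex structure $J$ is *abelian* if $[Ju,Jv]=[u,v]$ for all $u,v$. Equivalently, $d$ sends invariant $(1,0)$-forms to $(1,1)$-forms.

**Theorem.** *Let $M=\Gamma\backslash G$ be any compact nilmanifold with Lie algebra $\mathfrak h_4$, and let $J_0$ be any abelian complex structure on it. There is a holomorphic family $X_a=(M,J_a)$, $|a|<1$, with the following properties.*

1. *The Frölicher spectral sequence of $X_a$ degenerates at $E_1$ if and only if $a\ne0$.*
2. *Both $\mathbf f_2(X_a)$ and $\mathbf k_1(X_a)$ equal $2$ if $a=0$, equal $1$ if $|a|=\frac13$, and vanish otherwise.*
3. *$X_a$ has a balanced metric for $a\neq0$, while $X_0$ has no strongly Gauduchon metric.*

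Restricting to $|a|<\frac13$ gives the main theorem of [LUV], Theorem 4.12 in the arXiv version.

### Previous proofs

The family is due to Ceballos, Otal, Ugarte and Villacampa [COUV], who proved (3). The proof of the full theorem in [LUV] uses:

- the classification of abelian structures [ABD] and the Kuranishi family of $J_0$ [MPPS];
- two changes of coframe, valid only for $a\ne0$, which bring $J_a$ to a normal form of [COUV];
- tables of Bott–Chern cohomology for these normal forms, also obtained in [AFR];
- the results of [COUV] on their Dolbeault cohomology, Frölicher sequence and metrics;
- the comparison theorems for invariant forms [N, R, A].

Ivanov and Ugarte [IU] later checked the balanced condition directly, and we use their metric. Related degeneration results appear in [W, §8]. I know of no later simplification of the whole proof.

### What is new

The family and its cohomological dimensions are known. The contribution is a proof that replaces all the inputs listed above.

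- One rank count (Lemma 2) gives all Betti numbers, degeneration for $a\neq0$ and non-degeneration at $a=0$. This needs no individual Hodge number and no differential of the spectral sequence.
- The grading behind that count reduces (2) to a few wedge products and one $2\times2$ determinant, $1-9|a|^2$. This explains the radius $\frac13$.
- One coframe is used on the whole disc, so the same cohomology computation covers the central and the nearby fibres.

The only outside results needed are the Newlander–Nirenberg theorem, the Dolbeault cohomology of a complex torus, and Malcev's theorem that $\Gamma$ meets the centre of $G$ in a lattice.

## 2. The family

We omit wedge signs.

**A coframe for $J_0$.** Since $[J_0u,v]=-[u,J_0v]$, the centre of $\mathfrak h_4$ is $J_0$-stable. So is its annihilator $V=\langle e^1,\dots,e^4\rangle_{\mathbb C}$. Choose an invariant $(1,0)$-form $\theta\notin V$. Then $\theta,\bar\theta$ are independent modulo $V$, so after scaling $\theta$ we have
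$$d\theta=e^{14}+e^{23}+\tau e^{12},\qquad \tau\notin\mathbb R .$$

The real and imaginary parts $S,N$ of $d\theta$ are $(1,1)$-forms with
$$N\neq0,\qquad N^2=NS=0,\qquad S^2\ne0.$$
Thus $N$ has rank one as a Hermitian form. Changing the sign of $\theta$ if necessary, we get $N=-ix\bar x$ with $x\in V^{1,0}$. Since $S$ is real and $NS=0$, we have $S=x\bar y+\bar xy$ for some $y\in V^{1,0}$. Since $S^2\neq0$, the forms $x,y$ are independent.

Writing $\Omega=d\theta$ and $\mu=xy\bar x\bar y$, we obtain

$$
\Omega=x\bar x+x\bar y+\bar xy,\qquad
\bar\Omega=\Omega-2x\bar x,\qquad
\Omega^2=\Omega\bar\Omega=-2\mu. \tag{2.1}
$$

**The deformation.** For $|a|<1$, put $z=x+a(\bar x+\bar y)$. Then

$$
zy\bar z\bar y=(1-|a|^2)\mu,\qquad \Omega=z(\bar x+\bar y)+\bar xy. \tag{2.2}
$$

Hence $da,z,y,\theta$ is the $(1,0)$-coframe of an almost complex structure on $M\times\{|a|<1\}$. It is integrable, because $dz=da\,(\bar x+\bar y)$ and $d\theta=\Omega$ lie in the ideal generated by the coframe, and $dy=0$. The projection to the disc is a proper holomorphic submersion. Its fibre $X_a$ has $(1,0)$-coframe $z,y,\theta$, and $X_0=(M,J_0)$.

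From now on $a$ is fixed, and types refer to $X_a$. Equations (2.1) and (2.2) give the following products.

$$
\begin{array}{c|cccc}
\beta & zy & z\bar y & y\bar y & z\bar z\\ \hline
\beta\,\Omega & 0 & -\mu & -\mu & |a|^2\mu\\
\beta\,\bar\Omega & -2a\mu & -\mu & \mu & -|a|^2\mu
\end{array}
\tag{2.3}
$$

Write $\Omega=\sigma+\gamma$, where $\sigma=\partial\theta$ has type $(2,0)$ and $\gamma=\bar\partial\theta$ has type $(1,1)$. By type, $\gamma^2=\Omega^2$ and $zy\bar\sigma=zy\bar\Omega=-2a\mu$. Therefore

$$
\gamma^2\neq0,\qquad\text{and}\qquad \sigma=0\iff a=0. \tag{2.4}
$$

**Invariant forms.** Let $B=\Lambda V$. The algebra of invariant forms is

$$
A=B\ \oplus\ (B\theta\oplus B\bar\theta)\ \oplus\ B\theta\bar\theta .
$$

Give these three summands *weights* $0,1,2$. Each of $d,\partial,\bar\partial$ kills $B$ and lowers weight by exactly one. Their kernels and ranks can therefore be computed one weight at a time.

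**Lemma 1.** *The subcomplex $A$ computes the de Rham, Dolbeault and Bott–Chern cohomology of $X_a$.*

This is a special case of standard results [N, CFGU, A], recently extended to all complex nilmanifolds in [HST]. Section 6 gives a direct proof.

## 3. Proof of (1): one rank count

If $u\in B^2$ and $u^2\neq0$, multiplication by $u$ is an isomorphism $B^1\to B^3$. This is clear in a basis of $V$ in which $u=f^1f^2+f^3f^4$.

**Lemma 2.** *Let $u,v\in B^2$ with $u^2\ne0$, and let $r=\dim\langle u,v\rangle$. Let $D$ be the odd derivation of $A$ with $DB=0$, $D\theta=u$ and $D\bar\theta=v$. In degrees $0,\dots,6$, the cohomology of $(A,D)$ has dimensions*
$$1,\quad 6-r,\quad 10-r,\quad 10,\quad 10-r,\quad 6-r,\quad 1.$$

*Proof.* Up to sign, $D$ acts in weights one and two by
$$
\alpha\theta+\beta\bar\theta\mapsto\alpha u+\beta v,
\qquad
\beta\theta\bar\theta\mapsto\beta u\,\bar\theta-\beta v\,\theta
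\qquad(\alpha,\beta\in B^k).
$$
Both maps vanish for $k>2$. For $k=0,1,2$, the first has ranks $r,4,1$ and the second has ranks $1,4,r$. Indeed, $k=0$ is immediate, $k=1$ follows from the isomorphism above, and $k=2$ follows because the pairing $B^2\times B^2\to B^4$ is perfect.

So $D$ has ranks $0,r,5,5,r,0,0$ on $A^0,\dots,A^6$. These spaces have dimensions $1,6,15,20,15,6,1$, which gives the result. ∎

For $D=d$ we have $(u,v)=(\Omega,\bar\Omega)$, so $r=2$. In particular, $b_2=8$.

For $D=\bar\partial$ we have $(u,v)=(\gamma,\bar\sigma)$. These forms have different types, so (2.4) gives $r=2$ if $a\ne0$ and $r=1$ if $a=0$.

Thus $\sum_{p+q=k}h^{p,q}_{\bar\partial}=b_k$ holds for all $k$ exactly when $a\neq0$. These equalities are equivalent to degeneration at $E_1$, which proves (1).

## 4. Proof of (2)

Put $\varepsilon=1$ if $a=0$, and $\varepsilon=0$ otherwise. Put $\delta=1$ if $|a|=\frac13$, and $\delta=0$ otherwise. We use throughout that $\partial\bar\partial$ kills forms of weight less than two.

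**Bidegree $(0,2)$.** The three-dimensional space $A^{0,2}$ is $\bar\partial$-closed because $B^{0,3}=0$, and $\bar\partial A^{0,1}=\mathbb C\bar\sigma$. So $h^{0,2}_{\bar\partial}=2+\varepsilon$.

**Bidegree $(2,0)$.** We have $A^{2,0}=\mathbb Czy\oplus B^{1,0}\theta$. The first summand is closed, and $d$ is injective on the second because $\Omega^2\neq0$. So $h^{2,0}_{BC}=1$.

**Bidegree $(3,1)$.** We have $A^{3,1}=B^{2,1}\theta\oplus\mathbb Czy\theta\bar\theta$. The first summand is closed and two-dimensional, while $d(zy\theta\bar\theta)=2a\mu\theta$ by (2.3). Since $\partial\bar\partial A^{2,0}=0$, we get $h^{3,1}_{BC}=2+\varepsilon$.

**Bidegree $(2,2)$.** On the nine-dimensional space $A^{2,2}$, the map $d$ takes values in $\langle\mu\theta,\mu\bar\theta\rangle$. It has rank two, since (2.3) gives
$$
d(z\bar y\theta\bar\theta)=\mu(\theta-\bar\theta),\qquad
d(y\bar y\theta\bar\theta)=-\mu(\theta+\bar\theta).
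$$
The space $\partial\bar\partial A^{1,1}$ is spanned by
$$
\partial\bar\partial(\theta\bar\theta)=\gamma\bar\gamma-\sigma\bar\sigma
=\Omega\bar\Omega-2\sigma\bar\sigma=-2(\mu+\sigma\bar\sigma).
$$
This is nonzero, because $\sigma\bar\sigma$ is a nonnegative multiple of $\mu$ by (2.2). So $h^{2,2}_{BC}=9-2-1=6$.

**Bidegree $(1,1)$.** Since $\partial\bar\partial A^{0,0}=0$, we only count closed forms. Weight zero contributes $\dim B^{1,1}=4$. Weight two contributes nothing, as $d(\theta\bar\theta)\ne0$.

A form of weight one can be written $\alpha\theta-\beta\bar\theta$, with $\alpha\in V^{0,1}$ and $\beta\in V^{1,0}$. It is closed exactly when $\beta=R\alpha$, where $R$ is the automorphism of $V$ defined by $\alpha\Omega=(R\alpha)\bar\Omega$. By (2.1),
$$
Rx=x,\qquad R\bar x=\bar x,\qquad Ry=y+2x,\qquad R\bar y=\bar y-2\bar x .
$$
Weight one therefore contributes
$$\dim(V^{1,0}\cap RV^{0,1})=4-\dim\langle z,\,y,\,R\bar z,\,R\bar y\rangle .$$
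The quotient $V/\langle y,R\bar y\rangle$ has basis $x,\bar x$, and in it
$$
z\equiv x+3a\bar x,\qquad R\bar z\equiv3\bar a x+\bar x .
$$
These two nonzero vectors have determinant $1-9|a|^2$. So the contribution is $\delta$, and $h^{1,1}_{BC}=4+\delta$.

Adding up, we find
$$
\begin{aligned}
\mathbf f_2&=2+(4+\delta)+2(2+\varepsilon)+6-16=2\varepsilon+\delta,\\
\mathbf k_1&=(4+\delta)+2(2+\varepsilon)-8=2\varepsilon+\delta .
\end{aligned}
$$
This proves (2).

## 5. Proof of (3)

Let $a\neq0$. Following [IU], put
$$\omega=i(z\bar z+|a|^2y\bar y),\qquad F=\omega+i\theta\bar\theta .$$
Then $F$ is a Hermitian metric. By (2.3), $\omega\Omega=\omega\bar\Omega=0$. Hence
$$dF^2=2i\,\omega\,(\Omega\bar\theta-\bar\Omega\theta)=0,$$
and $F$ is balanced.

Now let $a=0$. The obstruction is an exact semipositive $(1,1)$-form, as in Popovici's criterion [P]. Suppose that a Hermitian metric $F$, not necessarily invariant, satisfies $\partial F^2=\bar\partial\alpha$ with $\alpha$ of type $(3,1)$. Since $d\bar\theta=\bar\Omega$ has type $(1,1)$, comparing types gives
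$$
d\big(\bar\theta\,(F^2-\alpha)\big)=\bar\Omega F^2 .
$$
By Stokes' theorem, $\int_M\bar\Omega F^2=0$. But the imaginary part of this integral is $\int_M ix\bar x\,F^2>0$. This contradiction proves (3).

## 6. Proof of Lemma 1

We use the standard averaging argument. By Malcev's theorem [Rag, Ch. II], the centre of $G$ acts on $M$ through a real $2$-torus $T'$, making $M$ a principal bundle over a $4$-torus $T$. The action fixes every form in $A$, so it is holomorphic on $X_a$. The forms $z,y$ make $T$ a complex torus.

Let $C_1$ be the space of smooth functions on $T$ with mean zero. Let $C_2$ be the space of smooth functions on $M$ with mean zero on every fibre. The smooth forms on $X_a$ split as
$$A\oplus K_1\oplus K_2,\qquad K_j=C_j\otimes A .$$
This is a splitting of double complexes, because $dC_1\subset C_1\otimes V$ and $K_2$ is the kernel of averaging over $T'$. It is stable under conjugation. We must show that all three cohomologies of $K=K_1\oplus K_2$ vanish.

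Filter $K_1$ by weight. The graded pieces are sums of shifted copies of $C_1\otimes B$. This complex is $\bar\partial$-acyclic, because constant forms compute the Dolbeault cohomology of $T$. Hence $K_1$ is $\bar\partial$-acyclic.

Let $W$ be the vertical $(0,1)$-vector field with $\bar\theta(W)=1$. Its Lie derivative $L_W$ kills $A$ and preserves types, so Cartan's formula gives
$$L_W=\bar\partial\iota_W+\iota_W\bar\partial .$$
On functions, $W$ is the Cauchy–Riemann operator along the fibres. Its eigenvalues on the nontrivial characters of $T'$ are bounded away from zero, so Fourier expansion shows that it is invertible on $C_2$. Thus $L_W$ is a null-homotopic automorphism of $(K_2,\bar\partial)$, and $K_2$ is $\bar\partial$-acyclic.

The bounded double complex $K$ is therefore $\bar\partial$-acyclic, and hence $d$-acyclic. By conjugation it is also $\partial$-acyclic.

Finally, we show by induction on $q$ that every closed $u\in K^{p,q}$ lies in $\partial\bar\partial K$ (compare [St]). The case $q<0$ is trivial. Write $u=\bar\partial v$. Then $\partial v\in K^{p+1,q-1}$ is closed, so $\partial v=\partial\bar\partial w$ by induction. Hence $v-\bar\partial w=\partial s$ for some $s\in K$, and $u=\bar\partial\partial s$.

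This proves Lemma 1 and completes the proof of the theorem. ∎
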